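\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar\beta}
\newcommand{\bnu}{\bar\nu}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rL}{\mathsf{L}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Sharp longtime convergence of TAMD]{Sharp longtime convergence of
Temperature-Accelerated Molecular Dynamics in the metastable regime}
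\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The overdamped and inertial equations of temperature-accelerated molecular
dynamics (TAMD) with time scale ratio $\delta$ are shown to converge at the
rate $\lambda$ of the limiting dynamics, up to a \emph{relative} error of
order $\delta$. The constant is polynomial in local characteristics of the
system and does not involve $1/\lambda$. When only the collective variables
are metastable, and the physical and artificial inverse temperatures satisfy
$\beta\geq\bb\geq1$, the relative error is $\mathrm O(\delta\beta^2/\bb)$. An
algebraic separation of time scales is therefore enough to obtain the
exponential acceleration for which the method was designed. Examples show that
the range $\delta\lesssim\bb/\beta^2$ is optimal, and that so is the size of
the error when the ratio of the temperatures is fixed.
\end{abstract}

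\maketitle

\section{Introduction}

Many questions in statistical physics come down to computing a free energy
\[
A(z)=-\beta^{-1}\log\int\rme^{-\beta U(q,z)}\,dq ,
\]
where $q$ is a high dimensional configuration, $z$ is a small set of collective
variables and $\beta$ is the inverse temperature. Direct sampling is slow when
$A$ has high barriers. The TAMD method of Maragliano and
Vanden-Eijnden~\cite{MV} moves $z$ at an artificial temperature $\bb^{-1}$ and
lets $q$ evolve faster by a factor $\delta^{-1}$:
\begin{equation}\label{eq:z}
dz_t=-\nabla_zU(q_t,z_t)\,dt+\sqrt{2\bb^{-1}}\,dW^z_t ,
\end{equation}
coupled either with the overdamped equation
\begin{equation}\label{eq:over}
dq_t=-\delta^{-1}\nabla_qU(q_t,z_t)\,dt+\sqrt{2(\beta\delta)^{-1}}\,dW_t ,
\end{equation}
or with the inertial one, with mass matrix $M>0$ and friction $\gamma>0$,
\begin{equation}\label{eq:inertial}
\left\{\begin{aligned}
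dq_t&=\delta^{-1}M^{-1}p_t\,dt,\\
dp_t&=-\delta^{-1}\big(\nabla_qU(q_t,z_t)+\gamma M^{-1}p_t\big)dt
+\sqrt{2\gamma(\beta\delta)^{-1}}\,dW_t .
\end{aligned}\right.
\end{equation}
As $\delta\to0$, the process $z_t$ approaches the solution of
\begin{equation}\label{eq:limit}
d\bar z_t=-\nabla A(\bar z_t)\,dt+\sqrt{2\bb^{-1}}\,dW^z_t .
\end{equation}
For a barrier of height $E$, the spectral gap $\lambda$ of~\eqref{eq:limit} is
roughly $\rme^{-\bb E}$, instead of $\rme^{-\beta E}$.

For $\bb\neq\beta$ the TAMD process is in general not reversible and its
invariant measure is unknown. Stoltz and Vanden-Eijnden~\cite[Theorem~1]{SV}
proved that its law converges in a weighted $L^2$ norm like
$c_\eps\rme^{-(\lambda-\eps)t}$, provided $\delta$ is below an unspecified
threshold $\delta_\eps$. They also argued heuristically that the price paid
through $\delta$ is algebraic whereas the gain is exponential. Their theorem
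does not establish this. It gives decay only if $\eps<\lambda$, and $\lambda$
is exponentially small in the situations of interest. In fact their overdamped
estimate, which has $c_\eps=1$, can require an exponentially small $\delta$
(see Remark~\ref{rem:one}).

Slow-fast systems of this kind have since been studied from several angles.
Pepin~\cite{Pepin} obtained explicit pathwise averaging estimates for TAMD on
finite time intervals. Alberici, Macris and Mingione~\cite{AMM} used
logarithmic Sobolev inequalities to prove, in the overdamped case, exponential
relaxation towards the $\delta=0$ stationary measure up to a remainder which
vanishes with $\delta$. Averaging estimates that are uniform in time, on
unbounded domains, are proved in~\cite{CDGOS,XZ}. These works control additive
errors. To our knowledge, none of them identifies an exponentially small
convergence rate when $\delta$ is only algebraically small.

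This is the purpose of the present paper. The results are stated in
Sec.~\ref{sec:results}. In Sec.~\ref{sec:exp} we replace $\lambda-\eps$ by
$(1-K\delta)\lambda$ and $c_\eps$ by $1+K\delta$, under the hypotheses
of~\cite{SV} and with a polynomial constant $K$, and we bound the rate from
above as well. In Sec.~\ref{sec:low} we deduce that at low temperature the
exact rate of TAMD is equivalent to $\lambda$ as soon as
$\delta\ll\bb/\beta^2$. Sec.~\ref{sec:opt} discusses the optimality of this
condition. The proofs are in Secs.~\ref{sec:p1}, \ref{sec:p2} and~\ref{sec:p3}.

\section{Set-up and main results}\label{sec:results}

As in~\cite{SV}, positions belong to a torus $(L\T)^d$, with
$\T=\mathbb R/\mathbb Z$, and $U$ is smooth. We take $z\in\T^n$ with $n\geq1$.
We write $x=q$ or $x=(q,p)$ for the fast variable, and set $M=\mathrm{Id}$ and
$\gamma=1$ in the overdamped case. The generator is
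$\sL_\delta=\delta^{-1}\cL_0+\cL_1$, where
$\cL_1=-\nabla_zU\cdot\nabla_z+\bb^{-1}\Delta_z$ and $\cL_0$ is the generator
of~\eqref{eq:over} or~\eqref{eq:inertial} for $\delta=1$ and frozen $z$. The
generator of~\eqref{eq:limit} is
$\cA=-\nabla A\cdot\nabla_z+\bb^{-1}\Delta_z$, and $\lambda$ is the first
positive eigenvalue of $-\cA$.

Let $\nu_z(dx)$ be the Gibbs probability measure at inverse temperature $\beta$
left invariant by $\cL_0$, and let $\bnu$ be the probability measure
proportional to $\rme^{-\bb A(z)}dz$. The reference measure of~\cite{SV} is
$\nu(dx\,dz)=\nu_z(dx)\,\bnu(dz)$. Adjoints are taken in $L^2(\nu)$, so that
densities with respect to $\nu$ evolve by $\rme^{t\sL_\delta^*}$. The process
has a unique invariant probability measure $\nu_\delta=h_\delta\,\nu$, and
$h_\delta$ is smooth and positive~\cite[Sec.~2]{SV}.

For a function $u(x,z)$, we denote by $\Pi u$, $|u|_z$ and $[u]$ its mean, its
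$L^2$ norm and its standard deviation under $\nu_z$, and by $\Cov$ the
covariance under $\nu_z$. All these are functions of $z$. Finally,
\[
S_\delta(t)=\sup\Big\{\big\|\rme^{t\sL^*_\delta}f\big\|_{L^2(\nu)}:\
\|f\|_{L^2(\nu)}=1,\ {\textstyle\int}f\,d\nu=0\Big\},\qquad
\lambda_\delta=-\lim_{t\to\infty}\frac{\log S_\delta(t)}{t},
\]
so that $\lambda_\delta$ is the exact convergence rate of TAMD.

\subsection{Exponential convergence of the law}\label{sec:exp}

The estimate involves four parameters. The first is a relaxation time $\tau$ of
the fast dynamics. Let $\rho>0$ and $\kappa\geq0$ be such that, for all $z$ and
all smooth $\phi(q)$,
\begin{equation}\label{eq:rho}
\rho\,[\phi]^2\leq\beta^{-1}\,\Pi\big(\nabla_q\phi^TM^{-1}\nabla_q\phi\big),
\qquad\nabla_q^2U\geq-\kappa M .
\end{equation}
With $\gamma_-\leq\gamma_+$ the extreme eigenvalues of $\gamma M^{-1}$, we set
\[
\tau=\frac1\rho\quad\text{for~\eqref{eq:over}},\qquad
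\tau=\frac5{\gamma_-}\Big(1+\frac{\kappa+\gamma_+^2}{\rho}\Big)
\quad\text{for~\eqref{eq:inertial}} .
\]
The next two, $\ell\geq1$ and $\sigma\in(0,1]$, bound the force on $z$ and its
fluctuations. With $\beta_*=\max(\beta,\bb)$, we ask that, for $i=1,2,3$,
\begin{equation}\label{eq:ell}
\beta_*\|\nabla_z^iU\|_\infty\leq\ell^i,\qquad
\beta_*\sup_z\,[\nabla^i_zU]\leq\sigma\ell^i,\qquad
\tau\beta\|\nabla_q\nabla_zU\|_\infty^2\leq\gamma\ell^2 .
\end{equation}
One may always take $\sigma=1$. The last parameter is geometric. For some
$H\geq\max(1,\bb\|\nabla^2A\|_\infty)$, it is
\[
\cG=\int_{\T^n}\Big(\frac{H}{\bb|\nabla A|+\sqrt H}\Big)^{n-1}dz\leq H^{(n-1)/2}.
\]
In particular $\cG=1$ when $n=1$, which is the case written out in~\cite{SV}.

\begin{theorem}[Convergence with a relative error on the rate]\label{thm:main}
There is a constant $C_n$, depending only on $n$, such that the following holds
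for both dynamics with
\[
K=C_n\,\frac{\tau\ell^2}{\bb}\,\big(1+\sigma^2\ell\,\cG\big).
\]
If $K\delta\leq1$, then $\|h_\delta-1\|_{L^2(\nu)}\leq K\delta$ and, for all
$f\in L^2(\nu)$ and $t\geq0$,
\begin{equation}\label{eq:main}
\Big\|\rme^{t\sL_\delta^*}f-\big({\textstyle\int}f\,d\nu\big)h_\delta\Big\|_{L^2(\nu)}
\leq(1+K\delta)\,\rme^{-(1-K\delta)\lambda t}
\Big\|f-\big({\textstyle\int}f\,d\nu\big)h_\delta\Big\|_{L^2(\nu)} .
\end{equation}
If moreover $-\cA$ has at most $N$ eigenvalues in $(0,3\lambda]$, counted with
multiplicity, and $NK\delta\leq1$, then
\begin{equation}\label{eq:two}
(1-K\delta)\lambda\leq\lambda_\delta\leq(1+NK\delta)\lambda .
\end{equation}
\end{theorem}

The proof is given in Sec.~\ref{sec:p1}. Like the one in~\cite{SV}, it splits
functions into a slow and a fast part. Here, however, the slow part is the
conditional expectation under the true invariant measure $\nu_\delta$. The
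error terms then involve only its gradient, and this makes the error relative.
The main work is to obtain estimates on $\nu_\delta$ which do not involve
$1/\lambda$.

\subsection{The low temperature regime}\label{sec:low}

We now fix $U$, $M$ and $\gamma$ and let the temperatures vary. The following
assumption expresses that all the metastability is carried by $z$.

\smallskip\noindent\textbf{(H)} For each $z$, the function $U(\cdot,z)$ has a
unique global minimizer $q_*(z)$, which is nondegenerate. The constant $\rho$
in~\eqref{eq:rho} can be chosen independent of $\beta\geq1$. The function
$A_0(z)=U(q_*(z),z)$ is a Morse function.

\begin{theorem}\label{thm:low}
Under \textup{(H)}, there is $K_0$, independent of the temperatures, with the
following property. If $1\leq\bb\leq\beta$ and
$\theta:=K_0\,\delta\beta^2/\bb\leq1$, then
\[
\forall t\geq0,\quad S_\delta(t)\leq(1+\theta)\,\rme^{-(1-\theta)\lambda t},
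\qquad\text{and}\qquad\Big|\frac{\lambda_\delta}{\lambda}-1\Big|\leq\theta .
\]
\end{theorem}

This is proved in Sec.~\ref{sec:p2}. Any Eyring--Kramers formula for $\lambda$
therefore holds for $\lambda_\delta$, with the same prefactor, when
$\delta\beta^2/\bb\to0$. Moreover, for $\theta=1/2$, the relaxation time
measured on the clock of the fast variable is
\[
\frac1{\delta\lambda_\delta}\leq\frac{4K_0\beta^2}{\bb}\,\frac1\lambda .
\]
The loss with respect to~\eqref{eq:limit} is thus algebraic, as predicted
in~\cite{SV}.

\subsection{Optimality}\label{sec:opt}

One could hope for a smaller error, or for a version of Theorem~\ref{thm:low}
valid for all $\delta$, with $\rme^{\pm\theta}$ in place of $1\pm\theta$.
Neither is possible.

\begin{theorem}\label{thm:opt}
Let $d=n=L=M=1$ and fix $a\in(0,1)$. The two potentials below
satisfy~\textup{(H)}, and the following holds for both dynamics.
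\begin{enumerate}
\item[(i)] Let $U(q,z)=-\cos4\pi z-\cos2\pi(q-z)$ and $\bb=a\beta$. There is
$s_0>0$ such that, as $\beta\to\infty$, uniformly in $0<\delta\leq s_0/\beta$,
\[
\log\frac{\lambda_\delta}{\lambda}=-\big(2\gamma a(1-a)+\mathrm o(1)\big)\,\delta\beta .
\]
\item[(ii)] Let $U(q,z)=-(2-\cos2\pi z)(1+\cos2\pi q)$. There are $s_1$ and
$\beta_1$ such that, if $\beta\geq\beta_1$, $1\leq\bb\leq a\beta$ and
$\delta\geq s_1\bb/\beta^2$, then
\[
\sup_{t\geq0}S_\delta(t)\geq\rme^{(1-a)\beta}.
\]
\end{enumerate}
\end{theorem}

Part (i) shows that the error in Theorem~\ref{thm:low} has the right order in
both $\delta$ and $\beta$ when $\bb/\beta$ is fixed. We do not claim this when
$\bb/\beta\to0$. Part (ii) shows that the range of $\delta$ in the bound on
$S_\delta$ is optimal up to a constant for all $\bb\leq a\beta$. The proof is in
Sec.~\ref{sec:p3}.

\begin{remark}\label{rem:one}
Unlike in the overdamped result of~\cite{SV}, the prefactor in~\eqref{eq:main}
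is not~$1$, and it cannot be. For the overdamped dynamics in
Theorem~\ref{thm:opt}(i), with $\beta$ large and $\delta\leq1$, the bound
$S_\delta\leq1$ forces $\delta\leq C\beta^3\lambda$, which is exponentially
small. This is checked in Sec.~\ref{sec:rem}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:p1}

In this section, constants $C$ depend only on $n$. We set
\[
\eps=\delta\tau\ell^2/\bb,\qquad\vartheta=\eps\,(1+\sigma^2\ell\,\cG),
\]
and assume that $\vartheta$, hence $\eps$, is smaller than a constant depending
only on $n$. The theorem follows by choosing $C_n$ large at the end.

We take $\ell z\in(\ell\T)^n$ as the new slow variable and $\ell^2t/\bb$ as the
new time, and keep the names $z$ and $t$. All rates are multiplied by the same
factor. From now on $\nabla$ is the gradient in the new variable $z$. The
generator becomes
\[
\rL=\eps^{-1}\rL_0+\rA-G\cdot\nabla,\qquad\rL_0=\tau\cL_0,\qquad
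\rA=\Delta-\nabla\Phi\cdot\nabla,
\]
where $\Phi=\bb A$ and $G=\bb\nabla(U-A)$. Let also $F=\beta\nabla(U-A)$. Then
$\Pi F=\Pi G=0$ and
\begin{equation}\label{eq:comm}
\nabla\Pi u=\Pi\nabla u-\Cov(F,u).
\end{equation}
An integration by parts gives
\[
\rL^*=\eps^{-1}\rL_0^*+\rA-X\cdot\nabla+W,
\]
with $X=2F-G$ and $W=\dv(G-F)-(F+\nabla\Phi)\cdot(G-F)$.

Differentiating $\nabla A=\Pi\nabla U$ twice with~\eqref{eq:comm} and
using~\eqref{eq:ell}, we find
$\beta_*|\nabla^iA-\Pi\nabla^iU|\leq C\sigma^2$ for $i=1,2,3$. Therefore
$|\nabla^i\Phi|\leq C$ for $i=1,2,3$. Moreover, if $Y$ is one of
$F,G,X,W$, one of their first derivatives, or a second derivative of $F$ or $G$,
then
\begin{equation}\label{eq:coef}
|Y|\leq C,\qquad|Y|_z\leq C\sigma,\qquad\text{hence}\qquad
|Yu|_z\leq C[u]+C\sigma|\Pi u| .
\end{equation}

We write $h=h_\delta$. Let $\mathscr C$ be the algebra of smooth functions all
of whose derivatives, of order zero included, are $\mathrm O(\rme^{c|p|^2})$ for
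every $c>0$. In the overdamped case it consists of all smooth functions. The
following qualitative fact, proved in Sec.~\ref{sec:reg}, justifies the
differentiations and integrations by parts below.

\begin{lemma}\label{lem:reg}
For every $\delta>0$, the function $h$ belongs to $\mathscr C$.
\end{lemma}

The relaxation of the fast variable enters through a family of modified
covariances. Set $\cE(u)=-\Pi(u\,\rL_0u)\geq0$. The notation
$\partial^\alpha\fq$ means that the form $\fq=\fq_z$ is differentiated in $z$
with its arguments held fixed.

\begin{lemma}\label{lem:fast}
There are symmetric bilinear forms $\fq=\fq_z$ on functions of $x$, depending
smoothly on $z$, such that, for $|\alpha|\leq2$,
\begin{gather}
\tfrac12[u]^2\leq\fq(u,u)\leq2[u]^2,\qquad
|(\partial^\alpha\fq)(u,\tilde u)|\leq C[u][\tilde u],\label{eq:q1}\\
-2\fq(u,\rL_0u)\geq[u]^2+\cE(u).\label{eq:q2}
\end{gather}
There are forms $\fq^*$ with the same properties for $\rL_0^*$. The form $\Cov$
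satisfies~\eqref{eq:q1}.
\end{lemma}

The proof is postponed to Sec.~\ref{sec:fast}. We now turn to the invariant
measure. Define
\[
m=\Pi h,\qquad\bnu_\delta=m\,\bnu,\qquad k=h/m,\qquad j=\Pi(Gh)=\Cov(G,h).
\]
Thus $\bnu_\delta$ is the marginal of $\nu_\delta$ in $z$, and $k\,\nu_z$ is its
conditional measure. Testing $\rL^*h=0$ against functions of $z$ gives
\begin{equation}\label{eq:marg}
\dv\big(\rme^{-\Phi}(\nabla m+j)\big)=0,\qquad\text{that is,}\qquad
\rA m=-\dv j+\nabla\Phi\cdot j .
\end{equation}
The conditional measure is estimated at every point $z$, including those to
which $\bnu$ gives an exponentially small weight. We use Bernstein's method.

\begin{lemma}\label{lem:cond}
For all $z$, it holds $[k]\leq C\sigma\eps$ and $|\nabla k|_z\leq C\sigma$. In
particular $|j|\leq C\sigma^2\eps\,m$.
\end{lemma}

\begin{proof}
\emph{A comparison principle.} Since $h>0$, we have $j=bm$ with $|b|\leq C$.
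Hence~\eqref{eq:marg} is a linear elliptic equation for $m$ with bounded
coefficients. Harnack's inequality~\cite[Theorem~8.20]{GT}, applied to the
periodic extension, gives $\sup m\leq C\inf m$ on every unit ball. Convolving
$m^2$ with a fixed mollifier therefore yields a function $\omega$ with
$C^{-1}m^2\leq\omega\leq Cm^2$ and $\rA\omega\leq C_0\omega$, where $C_0\geq1$.
For smooth $Z\geq0$ and constants $\Lambda\geq2C_0$, $\Theta\geq0$, we claim that
\begin{equation}\label{eq:comp}
\rA Z\geq\Lambda Z-\Theta m^2\quad\Longrightarrow\quad Z\leq C\Theta\Lambda^{-1}m^2 .
\end{equation}
Indeed, at a point where $Z/\omega$ attains its maximum $s$, we have
$\rA Z\leq s\rA\omega\leq C_0Z$. Thus $\Lambda Z\leq2\Theta m^2$ at that point,
and $s\leq C\Theta/\Lambda$.

\emph{The fast part.} Suppose that $g\in\mathscr C$ solves
$\eps^{-1}\rL_0^*g+\rA g=R$. The Leibniz rule gives
\[
\rA\big(\fq^*(g,g)\big)=2\fq^*(g,\rA g)
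+\sum_{l=1}^n\big(2\fq^*(\partial_lg,\partial_lg)+4(\partial_l\fq^*)(g,\partial_lg)\big)
+(\rA\fq^*)(g,g).
\]
By Lemma~\ref{lem:fast} and Young's inequality, for $\eps$ small,
\begin{equation}\label{eq:sub}
\rA\big(\fq^*(g,g)\big)\geq\frac1{2\eps}\big([g]^2+\cE(g)\big)+\frac12[\nabla g]^2-16\eps[R]^2 .
\end{equation}
This applies to $h$ with $R=X\cdot\nabla h-Wh$, and to $\partial_lh$ with
right-hand side
\[
R_l=\partial_lR+\nabla\partial_l\Phi\cdot\nabla h-\eps^{-1}(\partial_l\rL_0^*)h .
\]
The operator $\partial_l\rL_0^*$ equals $-\tau\nabla_q\partial_lU\cdot\nabla_q$ or
$\tau\nabla_q\partial_lU\cdot\nabla_p$, while $\cE(h)$ equals
$\tau\beta^{-1}|\nabla_qh|_z^2$ or $\tau\gamma\beta^{-1}|\nabla_ph|_z^2$. The last
condition in~\eqref{eq:ell} thus gives $|(\partial_l\rL_0^*)h|_z^2\leq\cE(h)$.

Set $Y_i=[\nabla^ih]/\sigma$. By~\eqref{eq:comm},
$|\Pi\nabla h-\nabla m|\leq CY_0$ and
$|\Pi\nabla^2h-\nabla^2m|\leq C(Y_0+Y_1)$. Then~\eqref{eq:coef} shows that
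\begin{equation}\label{eq:R}
[R]\leq C\sigma\sum_{i=0}^1\big(Y_i+|\nabla^im|\big),\qquad
[R_l]\leq C\sigma\sum_{i=0}^2\big(Y_i+|\nabla^im|\big)+\frac{\cE(h)^{1/2}}\eps .
\end{equation}
Let $Z_0=\sigma^{-2}\big(64n\,\fq^*(h,h)+\sum_l\fq^*(\partial_lh,\partial_lh)\big)$.
The factor $64n$ is chosen so that the terms in $\cE(h)$ coming
from~\eqref{eq:sub} cancel. We obtain
\[
\rA Z_0\geq\frac{Y_0^2+Y_1^2}{2\eps}+\frac{Y_2^2}{2}
-C\eps\sum_{i=0}^2\big(Y_i^2+|\nabla^im|^2\big),\qquad Z_0\leq C(Y_0^2+Y_1^2).
\]

\emph{The slow part.} By~\eqref{eq:marg} and $j=\Cov(G,h)$, we have
$|\rA m|\leq C(Y_0+Y_1)$ and $|\nabla\rA m|\leq C(Y_0+Y_1+Y_2)$. With Bochner's
formula and $|\nabla^2\Phi|\leq C$, this gives
\begin{align*}
\rA(m^2)&\geq2|\nabla m|^2-Y_0^2-Y_1^2-Cm^2,\\
\rA\big(|\nabla m|^2\big)&\geq2|\nabla^2m|^2-\tfrac14\big(Y_0^2+Y_1^2+Y_2^2\big)-C_1|\nabla m|^2 .
\end{align*}

\emph{Conclusion.} For $\eps$ small, the function
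$Z=Z_0+|\nabla m|^2+(C_0+C_1+1)m^2$ satisfies $\rA Z\geq2C_0Z-Cm^2$.
By~\eqref{eq:comp}, $Y_0+Y_1+|\nabla m|\leq Cm$. Inserting this
in~\eqref{eq:R} and~\eqref{eq:sub}, we get
\[
\rA\big(\fq^*(h,h)\big)\geq\frac1{4\eps}\fq^*(h,h)-C\eps\sigma^2m^2 .
\]
A second use of~\eqref{eq:comp} gives $[h]\leq C\sigma\eps m$. Finally,
$[\nabla k]\leq[\nabla h]/m+[h]|\nabla m|/m^2\leq C\sigma$, and
$\Pi\nabla k=\Cov(F,k)$ by~\eqref{eq:comm}.
\end{proof}

The next lemma controls the marginal without using the spectral gap. Its first
estimate is a continuous counterpart of the entrywise perturbation bounds for
finite Markov chains of O'Cinneide~\cite{OC} (see also~\cite{TVW}). The second
one concerns the form
\[
\cB(g,\tilde g)=\int g\,(\nabla m+j)\cdot\nabla\tilde g\,d\bnu ,
\]
which is antisymmetric by~\eqref{eq:marg}. We denote by $\|\cB\|$ the best
constant in
$|\cB(g,\tilde g)|\leq\|\cB\|\,\|\nabla g\|_{L^2(\bnu)}\|\nabla\tilde g\|_{L^2(\bnu)}$.

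\begin{lemma}\label{lem:marg}
Any smooth solution $(m,j)$ of~\eqref{eq:marg} satisfies
\[
\osc m\leq C\ell\,\cG\,\|j\|_\infty,\qquad\|\cB\|\leq C\ell\,\cG\,\|j\|_\infty .
\]
\end{lemma}

This is proved in Sec.~\ref{sec:marg}. With Lemma~\ref{lem:cond}, it gives
$\osc m\leq C\vartheta\max m$. Since $\int m\,d\bnu=1$ and $\vartheta$ is small,
\begin{equation}\label{eq:m}
\|m-1\|_\infty\leq C\vartheta,\qquad\|\cB\|\leq C\vartheta,\qquad
\|h-1\|_{L^2(\nu)}\leq C\vartheta .
\end{equation}
Let $\bar\lambda_\delta$ be the first positive eigenvalue of the form
$\int|\nabla g|^2d\bnu_\delta$ on $L^2(\bnu_\delta)$. By~\eqref{eq:m} and the
min-max principle, each eigenvalue of this form is within a factor
$1\pm C\vartheta$ of the corresponding eigenvalue of $-\rA$. Also
$\bar\lambda_\delta\leq C$, as is seen by using two bump functions with disjoint
supports and the bound $|\nabla\Phi|\leq C$.

We can now study $u=\rme^{t\rL}u_0$, where $u_0$ is bounded together with all
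its derivatives. The same then holds for $u$, locally uniformly in time, because
the noise is additive and the derivatives of the drift are bounded. Since
$2\int u\rL u\,d\nu\leq\int Wu^2d\nu$, the semigroup extends to $L^2(\nu)$ by
density. Let $\hat u=\Pi(ku)$ be the conditional expectation of $u$ under
$\nu_\delta$, and
\[
P=\operatorname{Var}_{\bnu_\delta}(\hat u),\quad D=\int|\nabla\hat u|^2d\bnu_\delta,\quad
V=\int[u]^2d\bnu,\quad\widetilde V=\int\fq(u,u)\,d\bnu .
\]
These quantities do not change when a constant is added to $u$, and
$\int\hat u\,d\bnu_\delta$ does not depend on time.

\begin{lemma}\label{lem:energy}
For any smooth function $g(z)$,
\begin{equation}\label{eq:slow}
\Big|\int g\,\partial_t\hat u\,d\bnu_\delta+\int\nabla g\cdot\nabla\hat u\,d\bnu_\delta
+\cB(g,\hat u)\Big|\leq C\sigma\|\nabla g\|_{L^2(\bnu_\delta)}\sqrt V .
\end{equation}
Moreover,
\begin{equation}\label{eq:ode}
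\begin{gathered}
P'\leq-2D+C\sigma\sqrt{DV},\qquad V'\leq CV+C\sigma\sqrt{DV},\\
\widetilde V'\leq-\frac V{2\eps}+C\sigma\sqrt{DV}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Write $u=\hat u+w$, so that $\Pi(kw)=0$ and $|w|_z\leq(1+[k])[u]\leq2[u]$. We
have $\int g\,\partial_t\hat u\,d\bnu_\delta=\int g\,\rL u\,d\nu_\delta$. The
contribution of $\hat u$ to the last integral is
\[
\int g\,(m\rA\hat u-j\cdot\nabla\hat u)\,d\bnu
=-\int\nabla g\cdot\nabla\hat u\,d\bnu_\delta-\cB(g,\hat u).
\]
For $w$, we use $\int\rL(gw)\,d\nu_\delta=0$ and $\int w\,\rA g\,d\nu_\delta=0$
to write
\[
\int g\,\rL w\,d\nu_\delta=\int\nabla g\cdot\Pi\big(k(Gw-2\nabla w)\big)d\bnu_\delta
=\int\nabla g\cdot\Pi\big(w(2\nabla k-Xk)\big)d\bnu_\delta .
\]
The second equality comes from differentiating $\Pi(kw)=0$. Since
$|2\nabla k-Xk|_z\leq C\sigma$ by Lemma~\ref{lem:cond} and~\eqref{eq:coef}, this
proves~\eqref{eq:slow}. The choice $g=\hat u$ gives the bound on $P'$.

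Next, $\widetilde V'=2\int\fq(u,\rL u)\,d\bnu$. By~\eqref{eq:q2}, the operator
$\eps^{-1}\rL_0$ contributes at most $-V/\eps$. An integration by parts in $z$
and~\eqref{eq:q1} give
\[
2\int\fq(u,\rA u)\,d\bnu\leq\int\big(-[\nabla u]^2+C[u][\nabla u]\big)d\bnu .
\]
From $\hat u=\Pi u+\Cov(k,u)$, \eqref{eq:comm} and Lemma~\ref{lem:cond}, we have
$|\Pi\nabla u-\nabla\hat u|\leq C([u]+[\nabla u])$. Hence, by~\eqref{eq:coef},
\[
|\fq(u,G\cdot\nabla u)|\leq C[u]\big([u]+[\nabla u]+\sigma|\nabla\hat u|\big).
\]
Young's inequality absorbs the terms in $[\nabla u]$ and gives the bound on
$\widetilde V'$. The bound on $V'$ is obtained in the same way, with $\Cov$ in
place of $\fq$ and $\Cov(u,\rL_0u)\leq0$ in place of~\eqref{eq:q2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Decay.} To keep the prefactor close to $1$, we switch on the modified
covariance progressively. Let
\[
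\mathcal H=P+V+\eta(t)\widetilde V,\qquad
\eta(t)=\min\big(1,\,C_3\,\eps\,\rme^{t/(16\eps)}\big).
\]
By~\eqref{eq:ode}, Young's inequality and $2\eta'\leq\eta/(8\eps)$,
\[
\mathcal H'\leq-2\Big(1-\frac{C_2\sigma^2\eps}{\eta}\Big)D+\Big(C-\frac\eta{8\eps}\Big)V,
\]
with $C$ and $C_2$ independent of $C_3$. We choose $C_3\geq C_2$ so large that
the coefficient of $V$ is at most $-6\bar\lambda_\delta$. Since
$D\geq\bar\lambda_\delta P$ and $\mathcal H\leq P+3V$, we get
$\mathcal H'\leq-2\bar\lambda_\delta(1-C_2\sigma^2\eps/\eta)\mathcal H$. Now
$\int_0^t\eps/\eta\leq\eps t+16\eps/C_3$ and $\eta(0)\leq C_3\eps$, so that
\begin{equation}\label{eq:decay}
(P+V)(t)\leq(1+C\eps)\,\rme^{-2(1-C_2\sigma^2\eps)\bar\lambda_\delta t}\,(P+V)(0).
\end{equation}
Let $c=\int u_0\,d\nu_\delta$. By~\eqref{eq:m} and
$|\hat u-\Pi u|\leq C\eps[u]$,
\[
(1-C\vartheta)\|u-c\|^2_{L^2(\nu)}\leq P+V\leq(1+C\vartheta)\operatorname{Var}_\nu(u).
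\]
By duality, $S_\delta(t)^2$ is the supremum of
$\operatorname{Var}_\nu(u(t))$ over $\|u_0\|_{L^2(\nu)}=1$. Therefore
$S_\delta(t)\leq(1+C\vartheta)\rme^{-(1-C\vartheta)\lambda t}$. This
gives~\eqref{eq:main}, because $f-(\int f\,d\nu)h$ has zero mean and $h$ is
stationary. The bound on $h-1$ is in~\eqref{eq:m}.

\emph{Upper bound on the rate.} Let $\xi=\sigma^2\eps+\|\cB\|\leq C\vartheta$,
and let $u_0(z)$ be a normalized eigenfunction for $\bar\lambda_\delta$. Given
$\Lambda\in[\bar\lambda_\delta,2\bar\lambda_\delta]$, write $\hat u=g_1+g_2$,
where $g_1$ and $g_2$ are the spectral projections of $\hat u$ on $(0,\Lambda]$
and $(\Lambda,\infty)$ in $L^2(\bnu_\delta)$. Split $P=P_1+P_2$ and $D=D_1+D_2$
accordingly, and set $\mathcal I=P_1-P_2-\widetilde V$. We
use~\eqref{eq:slow} with $g=g_1$ and $g=g_2$, then~\eqref{eq:ode} and Young's
inequality:
\[
\mathcal I'\geq-2(1+C_4\xi)D_1+2(1-C_4\xi)D_2+\frac V{4\eps},
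\]
with $C_4$ independent of $\Lambda$.

Let $\zeta=(1+C_4\xi)/(1-C_4\xi)$. If $N\vartheta$ is small, then
$\zeta^N\leq2$. There are at most $N-1$ eigenvalues in
$(\bar\lambda_\delta,2\bar\lambda_\delta]$, so we can choose
$\Lambda=\zeta^i\bar\lambda_\delta$, with $0\leq i<N$, such that
$(\Lambda,\zeta\Lambda]$ contains none. Then $D_1\leq\Lambda P_1$ and
$D_2\geq\zeta\Lambda P_2$. Since $\Lambda\leq C$ and $\eps$ is small, it follows
that $\mathcal I'\geq-2(1+C_4\xi)\Lambda\,\mathcal I$. As $\mathcal I(0)=1$,
\[
\rme^{-2(1+C_4\xi)\Lambda t}\leq\mathcal I(t)\leq P(t)\leq C\,S_\delta(t)^2 .
\]
Together with~\eqref{eq:decay}, this shows that
\begin{equation}\label{eq:refined}
1-C\sigma^2\eps\leq\frac{\lambda_\delta}{\bar\lambda_\delta}\leq1+CN\big(\sigma^2\eps+\|\cB\|\big),
\end{equation}
which implies~\eqref{eq:two}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reg}}\label{sec:reg}

Only the inertial case needs an argument, and constants may here depend on all
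the parameters. Let $e(p)=p^TM^{-1}p/2$. Since $\nabla_qU$ is bounded,
$\sL_\delta\rme^{\beta'e}\leq C-\rme^{\beta'e}$ for $0<\beta'<\beta$. Hence
$\int\rme^{\beta'e}d\nu_\delta<\infty$.

Lifted to Euclidean space, the equation has constant noise and a drift whose
derivatives are all bounded. The noise directions and their first brackets with
the drift span the space uniformly. Under these conditions, the transition
density $\mathsf p(y,y')$ at time $1$ is such that
$\sup_{y'}(1+|y'|)^r|\partial_{y'}^\alpha\mathsf p(y,y')|$ grows at most
polynomially in $y$, for all $r$ and $\alpha$~\cite[Sec.~3]{KS}. Periodizing in
$y'$ and integrating in $y$ against $\nu_\delta$, we see that the Lebesgue
density of $\nu_\delta$ has bounded derivatives of all orders. On unit balls we
interpolate between these bounds and the $L^1$ bound given by the exponential
moment (Gagliardo--Nirenberg inequality). Each derivative of the density is
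therefore $\mathrm O(\rme^{-\beta''e})$ for every $\beta''<\beta$, which is the
claim. \qed

\subsection{Proof of Lemma~\ref{lem:fast}}\label{sec:fast}

By~\eqref{eq:coef}, the first and second derivatives in $z$ of the density of
$\nu_z$ are bounded by $C$ times this density. The formula
\[
\Cov(u,\tilde u)=\frac12\iint\big(u(x)-u(x')\big)\big(\tilde u(x)-\tilde u(x')\big)\,\nu_z(dx)\,\nu_z(dx')
\]
then shows that $\Cov$ satisfies~\eqref{eq:q1}. In the overdamped case
$\cE(u)\geq[u]^2$, and we take $\fq=\fq^*=\Cov$.

In the inertial case we use the corrector of Dolbeault, Mouhot and
Schmeiser~\cite{DMS}, in the unshifted form studied by Fan, Li and
Lu~\cite{FLL}. In the variables $y=\sqrt\beta M^{1/2}q$ and
$v=\sqrt\beta M^{-1/2}p$, the velocity $v$ is a standard Gaussian and
\[
\cL_0=v\cdot\nabla_y-\beta\nabla_yU\cdot\nabla_v-\gamma\nabla_v^*M^{-1}\nabla_v .
\]
Let $\Pi_v$ be the average over $v$, and set $u^0=\Pi_vu-\Pi u$ and
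$u^1=u-\Pi_vu$. Let $\phi_u(y)$ solve $\nabla_y^*\nabla_y\phi_u=u^0$.
By~\eqref{eq:rho} and Bochner's formula,
\[
|\nabla_y\phi_u|_z^2\leq\rho^{-1}|u^0|_z^2,\qquad
|\nabla_y^2\phi_u|_z^2\leq(1+\kappa/\rho)|u^0|^2_z .
\]
Define
\[
\fb(u,\tilde u)=\Pi(\tilde u\,v\cdot\nabla_y\phi_u),\qquad
\fq(u,\tilde u)=\Cov(u,\tilde u)-\tau^{-1}\big(\fb(u,\tilde u)+\fb(\tilde u,u)\big).
\]
Since $|\fb(u,\tilde u)|\leq\rho^{-1/2}[u][\tilde u]$ and
$\tau\geq10\rho^{-1/2}$, the first part of~\eqref{eq:q1} holds.

For the second part, $\phi_u$ is characterized by
$\Pi(\nabla_y\phi_u\cdot\nabla_y\chi)=\Cov(u,\chi)$ for all $\chi(y)$. We apply
$\partial_z^\alpha$ to this identity and then take
$\chi=\partial_z^\alpha\phi_u$. For $|\alpha|=1$, and then for $|\alpha|=2$, this
gives $|\nabla_y\partial_z^\alpha\phi_u|_z\leq C\rho^{-1/2}[u]$. Hence
$|(\partial^\alpha\fb)(u,\tilde u)|\leq C\rho^{-1/2}[u][\tilde u]$.

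To prove~\eqref{eq:q2}, let $\Theta=1+(\kappa+\gamma_+^2)/\rho$ and compute
\[
\cL_0^*(v\cdot\nabla_y\phi_u)=u^0-\big(v^T\nabla_y^2\phi_u\,v-\Delta_y\phi_u\big)
-\gamma\,v^TM^{-1}\nabla_y\phi_u .
\]
The last two terms are orthogonal to each other and to functions of $y$. The sum
of their squared norms is at most
$2|\nabla_y^2\phi_u|_z^2+\gamma_+^2|\nabla_y\phi_u|_z^2\leq2\Theta|u^0|_z^2$. Thus
$\fb(u,\cL_0u)\geq\frac12|u^0|_z^2-\Theta|u^1|_z^2$.

Next, $\Pi_v\cL_0u=-\nabla_y^*J$, where $J=\Pi_v(vu)$ satisfies
$|J|_z\leq|u^1|_z$. So $\nabla_y\phi_{\cL_0u}$ is the orthogonal projection of
$-J$ on gradients, and $\fb(\cL_0u,u)\geq-|u^1|_z^2$. Finally, the Gaussian
Poincar\'e inequality gives
$\cE(u)\geq\tau\gamma_-|u^1|_z^2=5\Theta|u^1|_z^2$. Altogether,
\[
-\fq(u,\rL_0u)\geq\cE(u)+\tfrac12|u^0|_z^2-2\Theta|u^1|_z^2
\geq\tfrac12\big(\cE(u)+[u]^2\big).
\]
The form $\fq^*$ is obtained by reversing the velocities. \qed

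\subsection{Proof of Lemma~\ref{lem:marg}}\label{sec:marg}

We return to the unit torus $\T^n$. This multiplies $j$ by $\ell$ and leaves
$\osc m$ and $\|\cB\|$ unchanged. We therefore have to bound both by
$C\cG\|j\|_\infty$, knowing that $|\nabla^2\Phi|\leq H$. We decompose $j$ into
pieces supported in cells where $\Phi$ is essentially linear, and treat each
piece by the classical level set method (see Talenti~\cite{Ta}).

\emph{Step 1: a model cell.} Let $\mu=\mu_1\otimes\dots\otimes\mu_n$ be a
probability measure on $(0,1)^n$, with
$\mu_i(dy)\propto\rme^{-\alpha_iy}dy$ and $\alpha_i\geq0$. It satisfies a
Poincar\'e inequality with constant $1$, since the Neumann spectral gap of
$\mu_i$ is $\pi^2+\alpha_i^2/4$. Let $\Omega$ be the trace on the open cube of a
smooth domain, and let $\Per\Omega$ be the integral of the density of $\mu$ over
$\partial\Omega\cap(0,1)^n$. We claim that there is a function $I>0$ on $(0,1)$,
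independent of $\Omega$, such that
\begin{equation}\label{eq:iso}
\Per\Omega\geq I(\mu(\Omega))\quad\text{if }0<\mu(\Omega)<1,\qquad
\int_0^1\frac{dv}{I(v)}\leq C .
\end{equation}
The constant does not depend on the $\alpha_i$.

The density of $\mu_i$ at the point $y$ such that $\mu_i((y,1))=v$ is
$I_i(v)=\alpha_iv+\alpha_i/(\rme^{\alpha_i}-1)$, with $I_i=1$ if $\alpha_i=0$.
The function $I_i$ is nondecreasing, $I_i(v)/v$ is nonincreasing and at least
$1$, and $\int_0^1dv/I_i=1$. If a finite union of intervals has measure
$v\in(0,1)$, its leftmost boundary point $y$ in $(0,1)$ satisfies
$\mu_i((y,1))\geq\min(v,1-v)$. This proves~\eqref{eq:iso} for $n=1$.

For $n\geq2$, let $v=\mu(\Omega)$, and let $v_i(y)$ be the $\mu_i$-measure of
the section of $\Omega$ through $y$ in direction $i$. By slicing, for each $i$,
\begin{equation}\label{eq:slice}
\Per\Omega\geq\int_{\{0<v_i<1\}}I_i\big(\min(v_i,1-v_i)\big)\,d\mu .
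\end{equation}
Tensorization of the variance gives
$v(1-v)\leq\sum_i\int v_i(1-v_i)\,d\mu\leq n\Per\Omega$, which suffices for
$4^{-n}\leq v\leq1-4^{-n}$. By passing to the complement, it remains to treat
$v<4^{-n}$.

Let $\theta=2v^{1/n}\leq1/2$. The set $\{v_i>\theta\}$ does not depend on the
$i$th coordinate and has measure at most $v/\theta$. The Loomis--Whitney
inequality for product measures~\cite{Fi} gives
\[
\mu\Big(\bigcap_i\{v_i>\theta\}\Big)^{n-1}\leq\prod_i\mu(v_i>\theta)\leq2^{-n}v^{n-1}.
\]
The intersection thus has measure at most $v/2$. Hence, for some $i$,
\[
\int_{\{v_i\leq\theta\}}v_i\,d\mu=\mu\big(\Omega\cap\{v_i\leq\theta\}\big)\geq\frac v{2n},
\]
and~\eqref{eq:slice} yields $\Per\Omega\geq vI_i(\theta)/(2n\theta)$. We can
therefore take $1/I(v)=(2n\theta/v)\sum_i1/I_i(\theta)$. Since
$dv/v=n\,d\theta/\theta$, its integral over $(0,4^{-n})$ is at most $2n^3$. This
proves~\eqref{eq:iso}.

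\emph{Step 2: a covering.} The function
$r(y)=(|\nabla\Phi(y)|+\sqrt H)/H$ is $1$-Lipschitz. It is bounded by
$1+\sqrt n$, because $\Phi$ has a critical point, and $\cG=\int r^{1-n}$. Let
$c_1=1/(4+4\sqrt n)$. We define a chart $\Psi$ on the ball $B(y,c_1r(y))$ as
follows.

If $|\nabla\Phi(y)|\leq\sqrt H$, the oscillation of $\Phi$ on this ball is at
most $C$, and we take $\Psi(z)=z-y$. Otherwise we choose orthonormal coordinates
with first axis along $\nabla\Phi(y)$, and take
\[
\Psi(z)=\Big(\frac{\Phi(z)-\Phi(y)}{|\nabla\Phi(y)|},\,z_2-y_2,\dots,z_n-y_n\Big).
\]
In both cases $|\nabla\Psi-\mathrm{Id}|\leq2c_1\leq1/4$. The image of $\Psi$
thus contains the cube centered at $0$ with side $c_1r(y)/\sqrt n$. Let $Q_y$ be
the preimage of this open cube. It contains $B(y,c_2r(y))$, where
$c_2=c_1/(4\sqrt n)$. After a dilation, $\Psi$ identifies $Q_y$ with $(0,1)^n$,
and the weight $\rme^{-\Phi}$ with a multiple of a density as in Step~1, up to a
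factor between $C^{-1}$ and $C$.

Choose a maximal family of disjoint balls $B(y,c_2r(y)/3)$. Since $r$ is
$1$-Lipschitz, the corresponding cells $Q=Q_y$ cover $\T^n$, and their sizes
$r_Q=r(y)$ satisfy
\[
\sum_Qr_Q\leq C\int r^{1-n}=C\cG .
\]

\emph{Step 3: the oscillation.} Let $(\chi_Q)$ be a smooth partition of unity
subordinate to the cells. Set $j_Q=\chi_Qj$, and let $m_Q$ be the smooth
solution on $\T^n$ of
\begin{equation}\label{eq:mQ}
\dv\big(\rme^{-\Phi}J_Q\big)=0,\qquad J_Q=\nabla m_Q+j_Q,\qquad\min m_Q=0 .
\end{equation}
Then $m-\sum_Qm_Q$ is constant. Let $s\in(0,\max m_Q)$ be a regular value of
$m_Q$, and $\Sigma_s=\{m_Q=s\}$. The divergence theorem on $\{m_Q>s\}$ gives
\[
0<\int_{\Sigma_s}|\nabla m_Q|\,\rme^{-\Phi}\leq\|j\|_\infty\int_{\Sigma_s\cap Q}\rme^{-\Phi}.
\]
In particular $\Sigma_s$ meets $Q$. We restrict the left integral to $Q$ and pass
to the unit cube. With $v(s)=\mu(m_Q>s)\in(0,1)$ and
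$\mathcal P(s)=\Per\{m_Q>s\}$, we get
$\int_{\Sigma_s}|\nabla m_Q|\,\mu\leq Cr_Q\|j\|_\infty\mathcal P(s)$. By the
Cauchy--Schwarz inequality and the coarea formula, for almost every $s$,
\[
\mathcal P(s)^2\leq\int_{\Sigma_s}|\nabla m_Q|\,\mu\int_{\Sigma_s}\frac{\mu}{|\nabla m_Q|}
\leq Cr_Q\|j\|_\infty\,\mathcal P(s)\,|v'(s)| .
\]
Hence $1\leq Cr_Q\|j\|_\infty|v'(s)|/I(v(s))$. We integrate in $s$, using Sard's
theorem, the monotonicity of $v$ and~\eqref{eq:iso}:
\begin{equation}\label{eq:oscQ}
\max m_Q\leq Cr_Q\|j\|_\infty .
\end{equation}
Summing over $Q$ gives the bound on $\osc m$.

\emph{Step 4: the form $\cB$.} Norms are now those of $L^2(\bnu)$. Given $g$,
the Poincar\'e inequality of Step~1 provides a constant $c_Q$ such that
$g_Q=g-c_Q$ satisfies $\|g_Q\mathbf 1_Q\|\leq Cr_Q\|\nabla g\|$.
Testing~\eqref{eq:mQ} against $m_Qg_Q^2$ gives
\[
\|g_QJ_Q\|^2=\int g_QJ_Q\cdot\big(g_Qj_Q-2m_Q\nabla g\big)\,d\bnu .
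\]
With~\eqref{eq:oscQ}, this yields
$\|g_QJ_Q\|\leq Cr_Q\|j\|_\infty\|\nabla g\|$. Since
$\int J_Q\cdot\nabla\tilde g\,d\bnu=0$, we conclude that
\[
|\cB(g,\tilde g)|=\Big|\sum_Q\int g_QJ_Q\cdot\nabla\tilde g\,d\bnu\Big|
\leq C\cG\|j\|_\infty\|\nabla g\|\,\|\nabla\tilde g\| .
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:low}}\label{sec:p2}

From now on we use the original variables, and constants may depend on $U$, $M$
and $\gamma$. By (H), $\tau\leq C$, and~\eqref{eq:rho} gives
$[\nabla_z^iU]\leq C\beta^{-1/2}$. Thus~\eqref{eq:ell} holds with
$\ell=C\beta$ and $\sigma=\beta^{-1/2}$. The Hessian
$\nabla^2A=\Pi\nabla_z^2U-\beta\Cov(\nabla_zU,\nabla_zU)$ is bounded uniformly in
$\beta$, so we can take $H=C\bb$.

By compactness and the implicit function theorem, $q_*$ is smooth and
$U-A_0$ is comparable to $\operatorname{dist}(q,q_*(z))^2$, uniformly in $z$. It
follows that $\osc\big(\beta(A-A_0)\big)\leq C$ and
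\[
|\nabla A-\nabla A_0|\leq C\,\Pi\big(\operatorname{dist}(q,q_*)\big)\leq C\beta^{-1/2}.
\]
Since $\bb\leq\beta$ and $A_0$ is a Morse function,
\[
\cG\leq C\int_{\T^n}\big(|\nabla A|+\bb^{-1/2}\big)^{1-n}
\leq C\int_{\T^n}|\nabla A_0|^{1-n}<\infty .
\]
Hence $K\leq C\beta^2/\bb$ in Theorem~\ref{thm:main}.

It remains to bound $N$. Let $e_1(\bb)\leq e_2(\bb)\leq\dots$ be the positive
eigenvalues of $-\bb^{-1}\Delta+\nabla A_0\cdot\nabla$. By the min-max principle,
they are comparable to those of $-\cA$, uniformly in the index and in the
temperatures. By the harmonic approximation~\cite{Si}, each $e_i(\bb)$ has a
finite limit as $\bb\to\infty$, and these limits tend to infinity with $i$. For
bounded $\bb$, the $e_i(\bb)$ are comparable to the positive eigenvalues of
$-\Delta$. Therefore $\sup_{\bb\geq1}e_1(\bb)<\infty$ and
$\inf_{\bb\geq1}e_i(\bb)\to\infty$ as $i\to\infty$. So $N$ can be chosen
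independent of the temperatures, and Theorem~\ref{thm:main} gives the result.
\qed

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:p3}

Constants may now also depend on $a$. For $b>0$, we have
\begin{equation}\label{eq:hardy}
\int_{-1/2}^{1/2}\big(g(y)-g(0)\big)^2\rme^{b\cos2\pi y}dy
\leq\frac Cb\int_{-1/2}^{1/2}g'(y)^2\,\rme^{b\cos2\pi y}dy .
\end{equation}
Indeed, by Muckenhoupt's criterion~\cite{Mu}, the best constant is at most
\[
4\sup_{0<y<1/2}\int_y^{1/2}\rme^{b\cos2\pi y'}dy'\int_0^y\rme^{-b\cos2\pi y'}dy',
\]
and $|\cos2\pi y-\cos2\pi y'|\geq c|y-y'|^2$ on $[0,1/2]$. This gives the uniform
Poincar\'e inequality in (H) for both potentials. The other conditions are
clear: $q_*(z)=z$ and $A_0=-\cos4\pi z$ in (i), while $q_*(z)=0$ and
$A_0=2\cos2\pi z-4$ in (ii).

\subsection{Proof of (i)}

Let $s=\delta\beta\leq s_0$, with $s_0$ small enough for the results of
Sec.~\ref{sec:p1} to apply with the parameters of Sec.~\ref{sec:p2}. Then
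$1/2\leq m\leq2$ and $[h]\leq Cs\beta^{-1/2}$. Here $A-A_0$ is constant. We set
$y=q-z$ and $f=\partial_zU-A'=-2\pi\sin2\pi y$.

The dynamics is invariant under $(x,z)\mapsto(-x,-z)$. The flux
$\rme^{-\bb A}\big(m'+\bb\,\Pi(fh)\big)$ is therefore odd. It is also constant
by~\eqref{eq:marg}, so it vanishes. Hence $\cB=0$, and by~\eqref{eq:refined},
\begin{equation}\label{eq:ex}
m'=-\bb\,\Pi(fh)=\mathrm O(s),\qquad
\lambda_\delta/\bar\lambda_\delta=1+\mathrm O(s/\beta).
\end{equation}

We first identify $m$. Let $\phi=-\gamma(2\pi)^{-1}\sin2\pi y-p$, where the term
$p$ is omitted in the overdamped case. Then $\cL_0\phi=-f+e$, where
$e=f(1-\cos2\pi y-\beta^{-1})$ in the overdamped case and
$e=\gamma p(1-\cos2\pi y)$ in the inertial case. In both cases $\Pi e=0$ and
$|e|_z\leq C\beta^{-3/2}$. For a fixed smooth function $\chi(z)$,
\begin{align*}
\rme^{-\bb A}\cL_1\big(\rme^{\bb A}\chi\phi\big)
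&=\bb^{-1}\partial_z^2(\chi\phi)+\partial_z(A'\chi\phi)-f\partial_z(\chi\phi)-\bb A'\chi f\phi\\
&=A'\chi\,(\gamma-\bb f\phi)+\mathrm O(\beta^{-1/2})\quad\text{in }L^2(\nu_z).
\end{align*}
Moreover $|\beta f\phi|_z\leq C$ and
$\beta\,\Pi(f\phi)=\gamma\,\Pi(\cos2\pi y)=\gamma+\mathrm O(1/\beta)$. The
identity $\int\sL_\delta(\rme^{\bb A}\chi\phi)\,d\nu_\delta=0$ thus becomes
\[
\int_\T\chi\,\Pi(fh)\,dz=\delta\gamma(1-a)\int_\T\chi A'm\,dz+\mathrm O(\delta\beta^{-1/2}).
\]
Let $\Gamma=\gamma a(1-a)$. By~\eqref{eq:ex}, the functions
$s^{-1}m'+\Gamma A_0'm$ are uniformly bounded, and their integrals against any
smooth $\chi$ tend to $0$, uniformly in $s$. This convergence is then uniform
for $\chi$ in a compact subset of $L^1(\T)$. Taking
$\chi=\mathbf 1_{[0,z]}\,\rme^{\Gamma sA_0}$, we obtain, uniformly in $z$,
\begin{equation}\label{eq:logm}
\log m=-\Gamma sA_0+\text{constant}+\mathrm o(s).
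\end{equation}

We next compare $\bar\lambda_\delta$ with $\lambda$. For $\theta\in[0,1]$, let
$w=m^\theta\rme^{-\bb A}$. Let $\lambda(\theta)$ be the first positive
eigenvalue of $\bb^{-1}\int(g')^2w$ on $L^2(w)$, and $\varphi$ an eigenfunction.
Cut-off functions in the two wells of $A_0$ show that $\lambda(\theta)$ is
exponentially small in $\beta$. By~\eqref{eq:hardy} in each well, any function
$g$ satisfies
\begin{equation}\label{eq:wells}
\int(g-\bar g)^2w\leq C\bb^{-1}\int(g')^2w
\end{equation}
for some $\bar g$ which is constant in each well. Hence $\lambda(\theta)$ is a
simple eigenvalue for large $\beta$, and first order perturbation theory gives
\[
\frac d{d\theta}\log\lambda(\theta)
=\frac{\int(\varphi')^2w\log m}{\int(\varphi')^2w}-\frac{\int\varphi^2w\log m}{\int\varphi^2w}.
\]
By~\eqref{eq:wells} with $g=\varphi$, the normalized measure $\varphi^2w$
concentrates on $\{A_0=-1\}$. The function $\psi=w\varphi'$ satisfies
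$\psi'=-\bb\lambda(\theta)w\varphi$, so that
$\bb^{-1}\int(\psi')^2/w=\lambda(\theta)\int\psi^2/w$. The same argument with
the weight $1/w$ shows that the normalized measure $\psi^2/w=(\varphi')^2w$
concentrates on $\{A_0=1\}$. Both statements are uniform in $\theta$ and $s$.
By~\eqref{eq:logm}, the derivative above is $-2\Gamma s+\mathrm o(s)$. Since
$\lambda(0)=\lambda$ and $\lambda(1)=\bar\lambda_\delta$, the claim follows
from~\eqref{eq:ex}. \qed

\subsection{Proof of (ii)}

The idea is that $q$ can stay at the unstable point $1/2$, at a small cost in
probability, while $z$ moves to a region of much smaller reference measure. The
density of $\nu$ in $(q,z)$ is $Z^{-1}\rme^{-\beta U+(\beta-\bb)A}$, with
$Z=\int\rme^{-\bb A}$. We have $U\leq0$ and $U(1/2,\cdot)=0$. Also $A\to A_0$
uniformly as $\beta\to\infty$, with $A_0(0)=-2$ and $A_0(1/2)=-6$.

We lift the dynamics to Euclidean space and start from independent variables:
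$q_0$ is Gaussian with mean $1/2$ and variance $1/\beta$, $z_0$ is uniform on
$[0,1/\beta]$, and $p_0$, if present, is Maxwellian. Let $\mathbb P$ be the law
of the process, and $f_t$ the density with respect to $\nu$ of its projection on
the torus at time $t$. With
$\Omega=\{|q-1/2|+|z-1/2|\leq\beta^{-1/4}\}$, we have
\[
\|f_0\|^2_{L^2(\nu)}\leq\|f_0\|_\infty\leq Z\,\rme^{2(\beta-\bb)+\mathrm o(\beta)},\qquad
\nu(\Omega)\leq Z^{-1}\rme^{-6(\beta-\bb)+\mathrm o(\beta)} .
\]
Let $T=\sqrt{s_1}\,\bb/\beta$, and let $\Omega_T$ be the event
$(q_T,z_T)\in\Omega$. Since
$\mathbb P(\Omega_T)\leq\|f_T\|_{L^2(\nu)}\,\nu(\Omega)^{1/2}$,
\begin{equation}\label{eq:growth}
\|f_T\|_{L^2(\nu)}\geq\mathbb P(\Omega_T)\,\rme^{2(1-a)\beta-\mathrm o(\beta)}\,\|f_0\|_{L^2(\nu)} .
\end{equation}

Let $\mathbb Q$ be the law on $[0,T]$ obtained by replacing $\partial_qU$ with
$q-1/2$ in the fast equation, and $-\partial_zU$ with $1/(2T)$ in~\eqref{eq:z}.
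Under $\mathbb Q$, the law of $q_t$ does not depend on $t$, and $z_T-z_0$ is
Gaussian with mean $1/2$ and variance $2\sqrt{s_1}/\beta$. So
$\mathbb Q(\Omega_T)\geq1/2$ for large $\beta$. Since
$|\partial_qU|+|\partial_zU|\leq C|q-1/2|$, Girsanov's formula bounds the
relative entropy by
\[
\operatorname{Ent}(\mathbb Q\,|\,\mathbb P)\leq C\Big(\frac T\delta+\frac{\bb}T+T\Big)
\leq C\Big(\frac{\beta}{\sqrt{s_1}}+\sqrt{s_1}\Big).
\]
The entropy inequality
$\mathbb Q(\Omega_T)\log(1/\mathbb P(\Omega_T))\leq\operatorname{Ent}(\mathbb Q\,|\,\mathbb P)+\log2$
now bounds $\mathbb P(\Omega_T)$ from below. Choosing first $s_1$ and then
$\beta_1$ large, we deduce from~\eqref{eq:growth} that
$\|f_T\|_{L^2(\nu)}\geq\rme^{3(1-a)\beta/2}\|f_0\|_{L^2(\nu)}$.

On the other hand,
\[
f_T=1+\rme^{T\sL_\delta^*}(f_0-1)+\int_0^T\rme^{t\sL_\delta^*}(\sL_\delta^*1)\,dt .
\]
Both $f_0-1$ and $\sL_\delta^*1=\cL_1^*1$ have zero mean, and
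$\|\cL_1^*1\|_\infty\leq C\beta^2$. Since $\|f_0\|_{L^2(\nu)}\geq1$ and
$S_\delta(0)=1$, this gives
\[
\|f_T\|_{L^2(\nu)}\leq\big(2+C\sqrt{s_1}\beta^2\big)\,\|f_0\|_{L^2(\nu)}\sup_{t\geq0}S_\delta(t).
\]
The claim follows for $\beta_1$ large. \qed

\subsection{Proof of Remark~\ref{rem:one}}\label{sec:rem}

With the notation of the proof of (i), let
\[
W_0=\sL_\delta^*1=(a^{-1}-1)\big(\beta f^2-\partial_zf+\bb A'f\big).
\]
This function and its first derivatives are $\mathrm O(\beta)$, and
$\Pi W_0=0$. Its even part in $y$ is a fixed multiple of
$\beta\sin^22\pi y-\cos2\pi y$, so $\Pi(W_0^2)\geq c>0$ for large $\beta$. Let
$\varphi$ be a normalized eigenfunction of $-\cA$ for $\lambda$. For
$0<\theta\leq1/\beta$, the function $u=\varphi\,(1+\theta W_0)$ has zero mean,
and for $\delta\leq1$,
\[
\int u\,\sL_\delta^*u\,d\nu
=\int\Big(\frac{W_0u^2}2-\frac{(\partial_qu)^2}{\beta\delta}-\frac{(\partial_zu)^2}{\bb}\Big)d\nu
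\geq c\theta-\frac{C\theta^2\beta^3}\delta-C\lambda .
\]
If $S_\delta\leq1$, the left-hand side is nonpositive. Taking for $\theta$ a
small multiple of $\delta\beta^{-3}$ gives $\delta\leq C\beta^3\lambda$. \qed

\end{document}
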